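# A short proof of the VC-dimension density bound for subgraphs of Cartesian products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chepoi, Labourel and Ratel proved that every subgraph $G=(V,E)$ of a Cartesian product of connected $H$-minor-free graphs satisfies $|E|/|V|\le \mu(H)\cdot\operatorname{VC-dim}^*(G)$. We give a self-contained proof in three short steps, by choosing a basis of $\mathbb R^V$ and counting. The same argument proves their logarithmic bound for arbitrary connected factors, and it replaces $\mu(H)$ by the best possible constant.

## 1. Introduction

Graphs are finite, simple and nonempty. Let $G_1,\dots,G_m$ be connected graphs. Their Cartesian product has vertex set $V(G_1)\times\dots\times V(G_m)$. Two tuples $x,y$ are adjacent if they differ in exactly one coordinate $i$ and $x_iy_i\in E(G_i)$.

Throughout, $G=(V,E)$ is a subgraph of this product, not necessarily induced or connected, and $n=|V|$. The *projection* $\pi_i(G)$ is the subgraph of $G_i$ induced by $\{x_i:x\in V\}$.

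For each $i$, choose a partition $\mathcal P_i$ of $V(G_i)$ into sets inducing connected subgraphs. This choice is *shattered* if every product $P_1\times\dots\times P_m$ with $P_i\in\mathcal P_i$ meets $V$. The *minor VC-dimension*
$$d=\operatorname{VC-dim}^*(G)$$
is the largest number of indices $i$ with $|\mathcal P_i|\ge2$ in a shattered choice [1, Definition 2]. The products of parts are disjoint, so $2^d\le n$.

### Known results

The following are Theorems 3 and 2 of Chepoi, Labourel and Ratel [1].

**Theorem A.** *Let $H$ be a graph, and let $\mu(H)$ be an upper bound on the average degree of connected $H$-minor-free graphs. If all the factors are $H$-minor-free, then*
$$|E|/n\le\mu(H)\,d\le\mu(H)\log_2 n.$$

**Theorem B.** *Let $\beta_0=\lceil\max_i\operatorname{mad}(\pi_i(G))\rceil$ and $\beta=\lceil\max_i\operatorname{mad}(G_i)\rceil$, where $\operatorname{mad}$ is the maximum average degree of a subgraph. Then*
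$$|E|/n\le\beta_0\log_2 n\le\beta\log_2 n.$$

Theorem A extends the inequality $|E|\le dn$ of Haussler, Littlestone and Warmuth [5] for subgraphs of hypercubes. The only earlier proof of it that I know is the one in [1, Section 6]. That proof is an induction that contracts an edge at a low-degree vertex of a factor. It constructs three auxiliary graphs in two new products, and it uses four lemmas to control their dimensions and their numbers of vertices and edges. Theorem B is proved there by a separate induction.

The closest recent result is due to Pabbaraju [7]. He bounded the density of one-inclusion hypergraphs by a different parameter, the Daniely–Shalev-Shwartz (DS) dimension. His proof rests on a spanning lemma of Hanneke, Meng, Moran and Shaeiri [4], which is proved by induction on the number of coordinates together with a peeling argument. Li [6] refined Pabbaraju's bound.

### What is new

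We prove the following statement directly. It contains both theorems.

**Theorem 1.** *Let $\gamma\ge0$ be such that $|E(F)|\le\gamma\,(|V(F)|-1)$ for every connected subgraph $F$ of every projection $\pi_i(G)$. Then*
$$|E|\le\gamma\,d\,(n-1).$$

The proof never modifies the graph or its factors and has no case analysis. It uses only the basic facts about bases of a finite-dimensional vector space. In particular, it does not use the hypercube inequality, the lemma of [4], or the DS dimension. Section 3 shows that the resulting constant is optimal for every $H$. For 2-connected $H$ it is half the constant of Theorem A.

Two of the ideas are borrowed, and both are proved in full below. Step 2 is a form of the degree reduction in algebraic proofs of Sauer's lemma; see Frankl and Pach [2], Smolensky [9], and, for larger alphabets, Gurvits [3] and Samei et al. [8]. The basis count in Step 3 is Pabbaraju's [7].

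Two observations make these ideas apply here. First, identity (1) shows that partitions into two *connected* parts already generate all functions on a connected graph. Second, comparing $|E(F)|$ with $|V(F)|-1$ turns the dimension count into a sharp edge count.

## 2. The proof

Call $A\subseteq V(G_i)$ a *side* of $G_i$ if $A$ and its complement are both nonempty and both induce connected subgraphs. Write $[S]$ for $1$ if the statement $S$ holds and $0$ otherwise. A *monomial* is an expression
$$f(x)=\prod_{i\in I}[x_i\in A_i],$$
where $I\subseteq\{1,\dots,m\}$ and each $A_i$ is a side of $G_i$. It has *degree* $|I|$ and *uses* the coordinates in $I$. The empty product is the constant $1$. We evaluate monomials only on $V$, so each gives a vector in the $n$-dimensional space $\mathbb R^V$.

**Proof of Theorem 1.**

*Step 1: The monomials span $\mathbb R^V$.* Let $v$ be a vertex of $G_i$. Since $G_i$ is connected, every component of $G_i-v$ contains a neighbour of $v$. So the vertex set $C$ of any such component is a side: its complement consists of $v$ and the other components, each attached to $v$. Summing over these components gives
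$$[x_i=v]=1-\sum_C\,[x_i\in C].\tag{1}$$
For $y\in V$, substitute (1) into $[x=y]=\prod_i[x_i=y_i]$ and expand. This writes the indicator function of $y$ as a linear combination of monomials.

*Step 2: The monomials of degree at most $d$ span $\mathbb R^V$.* Let $W$ be their span, and suppose $W\ne\mathbb R^V$. By Step 1, some monomial $f=\prod_{i\in I}[x_i\in A_i]$ lies outside $W$. Choose one of least degree $k$, so that $k>d$.

Replacing one $A_i$ by its complement gives a monomial $f'$ of degree $k$. The sum $f+f'$ is a monomial of degree $k-1$, so it lies in $W$. Hence $f'\notin W$. Repeating this, we see that all $2^k$ monomials obtained by complementing some of the $A_i$ lie outside $W$.

In particular, none of them is identically zero on $V$. This says that the partitions $\{A_i,\,V(G_i)\setminus A_i\}$ for $i\in I$ and $\{V(G_i)\}$ for $i\notin I$ form a shattered choice. So $k\le d$, a contradiction.

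*Step 3: Counting.* By Step 2, the constant $1$ extends to a basis of $\mathbb R^V$ consisting of $n$ monomials of degree at most $d$. If $n_i$ of them use coordinate $i$, then
$$\sum_i n_i\le d\,(n-1).\tag{2}$$

Let $E_i$ be the set of edges of $G$ whose ends differ in coordinate $i$. Let $c_i$ be the number of components of the graph $(V,E_i)$, including isolated vertices. The functions that are constant on each of these components form a space of dimension $c_i$. This space contains the $n-n_i$ basis monomials that do not use $i$. Hence $n-n_i\le c_i$.

The map $x\mapsto x_i$ identifies each component of $(V,E_i)$ with a connected subgraph of $\pi_i(G)$. Adding the hypothesis over the components gives
$$|E_i|\le\gamma\,(n-c_i)\le\gamma\,n_i.$$
Summing over $i$ and using (2) completes the proof. ∎

**Proof of Theorems A and B.** A graph with $q\ge2$ vertices and average degree at most $a$ has at most $aq/2\le a(q-1)$ edges. The bound $a(q-1)$ also holds for $q=1$. So Theorem 1 always applies with $\gamma=\beta_0$, and it applies with $\gamma=\mu(H)$ when the factors are $H$-minor-free. Both theorems follow, since $d\le\log_2 n$ and $\beta_0\le\beta$. ∎

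## 3. The constant is optimal

This section is not needed for the proofs above. The extremal examples are Hamming balls, as for Sauer's lemma.

**Proposition 2.** *Let $F$ be a connected graph with $q\ge2$ vertices and $e$ edges. Fix a vertex $o$ of $F$ and an integer $r\ge1$. For $m\ge r$, let $B_m$ be the subgraph of the $m$-th Cartesian power of $F$ induced by the tuples with at most $r$ coordinates different from $o$. Then $\operatorname{VC-dim}^*(B_m)=r$, and*
$$\lim_{m\to\infty}\frac{|E(B_m)|}{|V(B_m)|}=\frac{e}{q-1}\,r.$$

**Proof.** Split $r$ of the factors into a side and its complement, and leave the others whole. (Any component of $F-o$ gives a side.) This choice is shattered. If more than $r$ factors are split, choose in each of them a part avoiding $o$. Any product containing these parts as factors misses $B_m$. So the dimension is $r$.

Call the number of coordinates different from $o$ the *weight* of a tuple. Fix $i$, and group the vertices of $B_m$ by their coordinates other than $i$. Each group is either a single vertex with $x_i=o$ or a full copy of $F$. A full copy has $e$ edges and $q-1$ vertices with $x_i\ne o$. So the number of edges in direction $i$ is
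$$\frac{e}{q-1}\,\bigl|\{x\in V(B_m):x_i\ne o\}\bigr|.$$
Summing over $i$ shows that $|E(B_m)|/|V(B_m)|$ is $e/(q-1)$ times the average weight. There are $\binom mj(q-1)^j$ vertices of weight $j$ for $0\le j\le r$, so the average weight tends to $r$. ∎

Assume that $K_2$ is $H$-minor-free, since otherwise no factor has an edge. By Theorem 1 and Proposition 2, the least constant that can replace $\mu(H)$ in Theorem A is
$$\gamma(H)=\sup_F\frac{|E(F)|}{|V(F)|-1},$$
where $F$ ranges over connected $H$-minor-free graphs with at least two vertices. Let $\rho(H)=\sup_F|E(F)|/|V(F)|$ over the same graphs. The least value of $\mu(H)$ allowed in Theorem A is $2\rho(H)$.

**Corollary 3.** *If $H$ is 2-connected, then $\gamma(H)=\rho(H)$. So Theorem A holds with $\mu(H)/2$ in place of $\mu(H)$.*

**Proof.** Clearly $\rho(H)\le\gamma(H)$. Conversely, let $F$ be connected and $H$-minor-free, with $q\ge2$ vertices and $e$ edges. Glue $t$ copies of $F$ at one common vertex. The result is $H$-minor-free, because a 2-connected minor of a graph is a minor of one of its blocks. Hence $\rho(H)\ge te/(t(q-1)+1)$, which tends to $e/(q-1)$ as $t\to\infty$. ∎

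For example, the optimal constant is $1$ for products of trees and $3$ for products of planar graphs. Theorem A gives $2$ and $6$.

**Remark on normalization.** Theorem A uses $\mu(H)$ as it is defined in [1, Section 4] and used in the proof there, namely as a bound on the average degree. The abstract of [1] instead describes $\mu(H)$ as the supremum of the densities, which is $\rho(H)$.

Corollary 3 proves this stronger reading for every 2-connected $H$. For general $H$ it is false. Connected $K_{1,3}$-minor-free graphs are paths and cycles, so $\rho(K_{1,3})=1$. But for $F=K_3$ and $r=1$, the graph $B_2$ has minor VC-dimension $1$, five vertices and six edges.
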